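\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Effects of Thermal Motion and Quantum Statistics on Superradiance
in the Spin-Orbit-Coupled Tavis-Cummings Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an ideal gas in a ring cavity, where a cavity-assisted Raman
transition couples the atomic pseudo-spin to the center-of-mass motion. For
Boltzmann atoms, a reentrant normal phase was previously found numerically. We
prove that it occurs for every recoil energy $E_r>0$ and level splitting
$\omega_0>0$, and we extend the result to the quantum degenerate regime. The
superradiant threshold initially falls as $T$, $T^{5/2}$ and $T^2$ for Boltzmann
atoms, bosons and polarized fermions, respectively. We also show that the
transition can be of first order. At $\omega_0=0$, this happens for Boltzmann
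atoms exactly below a tricritical temperature $T_*\approx0.23E_r$, for bosons of
any density at all temperatures below $T_*$, and for fermions at $T=0$ exactly
when the Fermi momentum is less than the recoil momentum. For small
$\omega_0>0$, a jump between two superradiant phases appears at temperatures of
order $\omega_0/\ln(E_r/\omega_0)$ for Boltzmann atoms and $\omega_0^{4/9}$ for
bosons.
\end{abstract}

\maketitle

\section{introduction}

The Dicke and Tavis-Cummings (TC) models \cite{Dicke,TC} describe $N$ two-level
atoms coupled to one mode of light. Above a critical coupling, the mode is
macroscopically occupied in thermal equilibrium \cite{HL1,WH}. For motionless
atoms this superradiant transition is continuous, and heating always raises its
threshold.

For cold atoms the photon recoil matters. A Raman transition between two
pseudo-spin states produces spin-orbit coupling (SOC) \cite{Lin}, and the SOC
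becomes dynamical when one Raman beam is a cavity mode \cite{Dong,Kroeze}. Zhu,
Dong and Pu \cite{ZDP} studied the resulting TC model with Boltzmann statistics.
They found numerically that the SOC raises the threshold and can make it
non-monotonic in temperature, so that the normal phase is reentrant. They did not
classify the order of the transition, and they left the quantum degenerate regime
as an open problem. Lei and Zhang \cite{LZ} later solved the Dicke version of the
model at zero temperature, with all atoms in one momentum state. Their transition
is continuous except at exactly zero level splitting.

Quantum statistics has been included in neighboring models. Pul\'e, Verbeure and
Zagrebnov \cite{PVZ} solved a Bose gas with recoil in which only two atomic modes
couple to the light. For spinless atoms in a standing-wave cavity, Piazza, Strack
and Zwerger \cite{PSZ} found that heating can lower the threshold of bosons.
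Tricritical points of fermions in that geometry were obtained in
Refs.~\cite{KBS,XSH}, together with a critical end point \cite{KBS} and an
optimal temperature \cite{XSH}. First-order superradiance is also known for
interacting spins, where it is tied to the shape of the matter response curve
\cite{Hormann,CWW}.

The aim of this work is to treat the model of Ref.~\cite{ZDP} analytically for
all three statistics, with every momentum state retained. Besides proving
reentrance, we show that thermal motion or Fermi pressure opens the isolated
first-order point of Ref.~\cite{LZ} into a finite region, and we locate its
tricritical points at zero splitting exactly. Section~\ref{sec:model} gives the
free energy and the instability line of the normal phase.
Sections~\ref{sec:MB}, \ref{sec:B} and \ref{sec:F} deal with Boltzmann, Bose and
Fermi atoms, and Sec.~\ref{sec:end} concludes. The longer derivations are
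collected in three appendices.

\section{many atoms in thermodynamic limit\label{sec:model}}

We place $N$ atoms in a periodic cube of volume $V$, and let $N,V\to\infty$ at
fixed density $\rho=N/V$. With $\hbar=k_B=1$, the Hamiltonian of
Ref.~\cite{ZDP} is
\begin{align}
H={}&\omega_Lc^\dagger c+\sum_{j=1}^N\bigg[\frac{\hat{\mathbf k}_j^2}{2m}
+\Big(\frac{q_r\hat k_{zj}}{m}+\frac{\omega_0}{2}\Big)\sigma_z^j\nonumber\\
&+\frac{\tilde\Omega}{2\sqrt N}\big(\sigma_j^+c+\sigma_j^-c^\dagger\big)\bigg].
\end{align}
Here $c$ annihilates a cavity photon and $\hat{\mathbf k}_j$ is the
quasi-momentum of atom $j$. We assume $\omega_L>0$, $\omega_0\ge0$ and
$E_r=q_r^2/2m>0$, and we write
\begin{equation}
g=\frac{\tilde\Omega^2}{4\omega_L},\qquad D=\omega_0+4E_r,\qquad\beta=1/T .
\end{equation}
Statements at $T=0$ refer to the limit $T\to0$.

\subsection{Free Energy}

If $c$ is replaced by a number $\alpha$, the atoms move in the two bands
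\begin{equation}
\epsilon_\pm=\frac{\mathbf k^2}{2m}\pm r,\qquad
r=\sqrt{\Big(\frac{q_rk_z}{m}+\frac{\omega_0}{2}\Big)^2+v},
\end{equation}
where $v=\tilde\Omega^2|\alpha|^2/4N$. Let $e(v)=\min_{\mathbf k}\epsilon_-$. The
pressure and the free energy per atom of this ideal gas are
\begin{align}
P(\mu,v)&=T\sum_\pm\int\frac{d\mathbf k}{(2\pi)^3}\,
\Psi\big(e^{\beta(\mu-\epsilon_\pm)}\big),\\
\phi(v)&=\max_\mu\,[\mu-P(\mu,v)/\rho].\label{eq:phi}
\end{align}
Here $\Psi(x)=x$, $-\ln(1-x)$ or $\ln(1+x)$ for Boltzmann, Bose or Fermi atoms.
For bosons the maximum is restricted to $\mu\le e(v)$, which accounts for
condensation. The exact free energy per atom of $H$ is
\begin{equation}
f=\min_{v\ge0}\,[v/g+\phi(v)],\label{eq:f}
\end{equation}
and $\langle c^\dagger c\rangle/N\to v_0/(g\omega_L)$ whenever the minimizer
$v_0$ is unique.

This reduction goes back to Hepp and Lieb \cite{HL2}. We recall why it holds for
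any statistics. Their coherent-state bounds \cite{HL2,LSY} give
$Z_0\le{\rm Tr}\,e^{-\beta H}\le e^{\beta\omega_L}Z_0$, where
\begin{equation}
Z_0=\int\frac{d^2\alpha}{\pi}\,e^{-\beta N[v/g+\phi_N(v)]}
\end{equation}
and $\phi_N$ is the finite-size canonical free energy per atom at fixed $\alpha$.
Ensemble equivalence for the ideal gas gives $\phi_N\to\phi$. Since the coupling
term is bounded, $|\phi_N(v)-\phi_N(v')|\le|\sqrt v-\sqrt{v'}|$. The convergence
is therefore locally uniform, large $v$ is negligible, and Laplace's method gives
Eq.~(\ref{eq:f}). The finite-size free energy is concave in $\omega_L$, so its
derivative, the photon number per atom, converges as stated.

The system is normal for $g<g_c$ and superradiant for $g>g_c$, where
\begin{equation}
\frac1{g_c}=\sup_{v>0}Q(v),\quad Q(v)=\frac{\phi(0)-\phi(v)}{v}\le\frac1{\sqrt v}.
\label{eq:Q}
\end{equation}
With $\chi(v)=-\phi'(v)$, the normal phase becomes locally unstable at
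$g_0=1/\chi(0)$. The order of the transition is decided by
\begin{equation}
R(v)=\phi(v)-\phi(0)+v/g_0 .
\end{equation}
If $R(v)>0$ for all $v>0$, the transition is continuous and $g_c=g_0$. If
$R(v)<0$ for some $v$, it is of first order and $g_c<g_0$. If $\phi$ is strictly
convex, the photon number has no jump at any coupling.

\subsection{Instability Line}

Let $\bar n(\epsilon)$ be the occupation function and $\rho_0$ the condensate
density. Since $e'(0)=-1/D$, differentiating Eq.~(\ref{eq:phi}) gives
\begin{equation}
\frac{\rho}{g_0}=\int\frac{d\mathbf k}{(2\pi)^3}\,
\frac{\bar n(\epsilon_\downarrow)-\bar n(\epsilon_\uparrow)}
{\epsilon_\uparrow-\epsilon_\downarrow}+\frac{\rho_0}{D},
\end{equation}
where $\epsilon_{\uparrow,\downarrow}$ are the uncoupled bands. The quotient is
the average of $-\bar n'$ over the energies
$[(1+t)\epsilon_\downarrow+(1-t)\epsilon_\uparrow]/2$ with $|t|\le1$. Each of
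these is a free dispersion whose minimum lies above $e(0)$ by
\begin{equation}
\mathcal E(t)=E_r(1-t^2)+\omega_0(1-t)/2 .
\end{equation}
Let $\varrho(\mu)$ be the thermal density of a spinless free gas, and let
$\tilde\mu=\mu-e(0)$. For all three statistics we obtain
\begin{align}
\frac{\rho}{g_0}&=\frac12\int_{-1}^1dt\,\varrho'\big(\tilde\mu-\mathcal E(t)\big)
+\frac{\rho_0}{D},\label{eq:g0}\\
\rho&=\varrho(\tilde\mu)+\varrho(\tilde\mu-\omega_0)+\rho_0 .\label{eq:rho}
\end{align}
For bosons $\varrho'(-E)=O(E^{-1/2})$, so the integral converges also in the
condensed phase. It follows that $g_0$ and $R(v)$ are continuous in $T$ and
$\omega_0$. Hence a point with $R(v)<0$ has a whole neighborhood in which the
transition is of first order. We will also need the energy
\begin{equation}
E_*=\max_{|t|\le1}\mathcal E(t)=
\begin{cases}D^2/16E_r,&\omega_0<4E_r,\\ \omega_0,&\omega_0\ge4E_r.\end{cases}
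\end{equation}

At fixed $g$ the gas is normal at high temperature. Indeed, the minimizers obey
$v\le g^2$. In this range $|\bar n'|\le2\beta\bar n$ once the gas is
nondegenerate, and so $\chi(v)\le2\beta<1/g$. To prove reentrance it therefore
suffices to show that $g_c(T)<g_c(0)$ for some $T>0$.

\section{boltzmann atoms\label{sec:MB}}

For Boltzmann atoms, $\phi(v)=-T\ln S(\beta^2v)+{\rm const}$, with
\begin{equation}
S(y)=\big\langle\cosh\sqrt{X^2+y}\,\big\rangle .
\end{equation}
The average is over a Gaussian variable $X$ with mean $b=\beta\omega_0/2$ and
variance $s=2\beta E_r$. Set $w(t)=\langle\cosh tX\rangle=e^{st^2/2}\cosh bt$.
Poisson's integral for the spherical Bessel functions shows that the derivatives
$M_n=S^{(n)}(0)$ are $M_0=w(1)$ and
\begin{equation}
M_n=\frac{2}{4^n(n-1)!}\int_0^1dt\,(1-t^2)^{n-1}w(t),\quad n\ge1 .\label{eq:M}
\end{equation}

We will use Descartes' rule of signs in three standard forms \cite{PS,Karlin}.
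If a measure on the half line changes sign $p$ times, its Laplace transform has
at most $p$ real zeros, and its sequence of moments changes sign at most $p$
times. If the coefficients of a power series change sign $p$ times, the series
has at most $p$ positive zeros.

\subsection{Phase Boundary}

The instability line is
\begin{equation}
\frac1{g_0}=\frac\beta2\int_0^1dt\,e^{-\beta E_r(1-t^2)}\,
\frac{\cosh(\beta\omega_0t/2)}{\cosh(\beta\omega_0/2)} .\label{eq:g0MB}
\end{equation}
At $E_r=0$ this is the TC result $\tanh(\beta\omega_0/2)/\omega_0$. For $E_r>0$,
\emph{$g_0(T)$ has exactly one minimum, and at low temperature}
\begin{equation}
g_0=D-\frac{8E_r}{D}\,T+O(T^2).\label{eq:lowMB}
\end{equation}

To see this, let $\nu(E)=1+\theta(E-\omega_0)$, with $\theta$ the step function.
Changing variables to $E=\mathcal E(t)$ in Eq.~(\ref{eq:g0}) gives
\begin{equation}
\frac{1+e^{-\beta\omega_0}}{\beta}\Big(\frac1{g_0}-\xi\Big)
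=\int_0^\infty dE\,e^{-\beta E}\nu(E)\,[J(E)-\xi]
\end{equation}
for any $\xi$. Here $J=(D^2-16E_rE)^{-1/2}$ for $E<E_*$, and $J=0$ beyond.
Expanding $J$ at $E=0$ yields Eq.~(\ref{eq:lowMB}). Since $J-\xi$ changes sign at
most twice, $g_0(T)$ takes each value at most twice. It decreases initially and
diverges as $T\to\infty$, so it has a single minimum.

By Eq.~(\ref{eq:M}), each ratio $M_n/M_0$ with $n\ge1$ decreases with $s$, and
hence so does $Q(v)$. The true threshold $g_c$ therefore increases with $E_r$ at
every temperature, as observed in Ref.~\cite{ZDP}.

\subsection{Order of the Transition}

\paragraph{High and Low Temperature ---}
\emph{The function $\phi$ is strictly convex, and the transition is continuous,
if}
\begin{equation}
T\ge2E_r\qquad\text{or}\qquad T\le\frac{\omega_0^2}{8(1+\sqrt2)E_r}.
\label{eq:cont}
\end{equation}
The proof is in Appendix~\ref{app:MB}. Together with Eq.~(\ref{eq:lowMB}), this
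establishes reentrance for all $E_r,\omega_0>0$. For $\omega_0\ge6.3E_r$ the two
ranges overlap. Equation~(\ref{eq:g0MB}) is then the entire phase boundary, and
at any coupling there is at most one superradiant temperature interval.

\paragraph{Intermediate Temperature ---}
The sign of a Landau coefficient does not in general exclude a jump to a distant
minimum. In Appendix~\ref{app:MB} we control all minima. \emph{The equation
$\chi(v)=1/g$ never has more than three positive solutions. For
$T\ge\omega_0/4$, the transition is of first order if $\mathcal L>0$ and
continuous if $\mathcal L<0$, where}
\begin{equation}
\mathcal L=w(1)\int_0^1(1-t^2)\,w\,dt-2\Big(\int_0^1w\,dt\Big)^2 .\label{eq:L}
\end{equation}
Note that $\mathcal L=8(M_0M_2-M_1^2)$ has the sign of $-\phi''(0)$.

\paragraph{The case $\omega_0=0$ ---}
Here the criterion applies at all $T>0$. Use the variable $u=1+t^2$ in the first
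term of Eq.~(\ref{eq:L}). Write the second term as an integral over the unit
square, and use $u=t^2+t'^2$. This gives
\begin{equation}
\mathcal L=-\frac\pi2\int_0^1du\,e^{su/2}+\int_1^2du\,e^{su/2}(\tan\gamma-\gamma),
\end{equation}
where $\gamma=\pi/2-2\arctan\sqrt{u-1}$. Since $\tan\gamma>\gamma$, the quantity
$e^{-s/2}\mathcal L$ increases strictly with $s$, from $-4/3$ to $+\infty$. It
has a unique zero $s_*$, which is the positive solution of
\begin{equation}
(s+1)I-1=2sI^2,\qquad I=\int_0^1dt\,e^{-s(1-t^2)/2}.
\end{equation}
The power series of $I$ places $s_*$ between $8.7$ and $8.8$. Thus \emph{at
$\omega_0=0$ the transition is of first order if and only if}
\begin{equation}
T<T_*=2E_r/s_*\approx0.23E_r .
\end{equation}
At $T_*$ itself, $\phi$ is a limit of convex functions. It is analytic and not
linear, so it is still strictly convex. The zero of $\mathcal L$ is simple, and
the tricritical point therefore persists for small $\omega_0>0$.

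\section{bose atoms\label{sec:B}}

Let $\lambda_T=\sqrt{2\pi/mT}$ and $\eta=e(v)-\mu\ge0$. The Bose pressure is a
positive sum of Boltzmann terms,
\begin{align}
P&=\frac{T}{\lambda_T^3}\sum_{j\ge1}\frac{e^{-j\beta\eta}}{j^{5/2}}\,W(v;j\beta),
\label{eq:PB}\\
W(v;\beta)&=\sqrt{\frac{\beta}{2\pi m}}\int dk_z\sum_\pm
e^{-\beta[\epsilon_\pm-e(v)]},
\end{align}
where the last integral is taken at zero transverse momentum. At each inverse
temperature, $W=2e^{\beta e(v)}S(\beta^2v)$. The low-temperature estimates on $W$
used below are derived in Appendix~\ref{app:W}.

\subsection{Reentrance in the Condensed Phase}

\emph{For every $\omega_0>0$ and every density, the transition is continuous at
low temperature, and}
\begin{equation}
g_c=D-\frac{8E_r}{D}\,\frac{\zeta(5/2)\,T}{\rho\lambda_T^3}+O(T^{7/2}).
\label{eq:lowB}
\end{equation}
The normal phase is therefore reentrant, now with a $T^{5/2}$ law.

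To derive this, take $v\le4D^2$. At low $T$ the gas is condensed throughout this
range, so $\eta=0$. Equations~(\ref{eq:PB}) and (\ref{eq:Wa}) give
\begin{equation}
\phi(v)=e(v)-\frac{\zeta(5/2)\,T}{\rho\lambda_T^3}
\Big[\sqrt{m^*(v)/m}+O(T)\Big],
\end{equation}
and this expansion may be differentiated twice. Here $m^*$ is the effective mass
along $z$ at the band minimum, with $m^*/m=1+16E_rv/D^3+O(v^2)$. Since $e''>0$,
$\phi$ is strictly convex on this range at low $T$. Its slope at $v=0$ gives
Eq.~(\ref{eq:lowB}). For larger $v$, Eq.~(\ref{eq:Q}) gives $Q<1/(2D)<1/g_0$, so
no other minimum competes.

The mechanism is entropic. The cavity field makes the thermal atoms heavier,
which increases their entropy and favors superradiance.

\subsection{First-Order Transition}

\emph{For $\omega_0=0$ and $0<T<T_*$, the transition of the Bose gas is of first
order at every density, with or without a condensate.}

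For $\omega_0=0$, the band minimum $e(v)=-E_r-v/4E_r$ is linear on
$[0,4E_r^2]$. Every temperature $T/j$ in Eq.~(\ref{eq:PB}) is below $T_*$, so
Sec.~\ref{sec:MB} gives $\partial_v^2\ln W(v;j\beta)>0$ at $v=0$ for all $j$.
This inequality holds on a common interval $[0,v_1]$. For large $j$ that follows
from Eq.~(\ref{eq:Wb}), and for the finitely many remaining $j$ it follows from
continuity.

Each term of Eq.~(\ref{eq:PB}) is then strictly convex jointly in $(\eta,v)$ on
$[0,\infty)\times[0,v_1]$. Maximizing a strictly concave function over one of its
variables preserves strict concavity. Hence
\begin{equation}
\phi(v)=e(v)+\max_{\eta\ge0}\,[-\eta-P/\rho]
\end{equation}
is strictly concave on $[0,v_1]$, and $R(v_1)<0$. By continuity, the transition
remains of first order for small $\omega_0>0$.

\subsection{Two Superradiant Phases}

For small $\omega_0>0$, the transition is thus continuous at the lowest
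temperatures and of first order at somewhat higher ones. We now show how the
continuous line meets a first-order line. The argument covers Boltzmann atoms as
well.

\emph{Fix $E_r$ and $\rho$. For all sufficiently small $\omega_0>0$ there is a
temperature}
\begin{equation}
T_e\asymp\begin{cases}\omega_0/\ln(E_r/\omega_0)&\text{(Boltzmann)},\\
\omega_0^{4/9}&\text{(Bose)},\end{cases}\label{eq:Te}
\end{equation}
\emph{below which superradiance sets in continuously. At $T_e$ and $g=g_0$, the
critical normal phase coexists with a superradiant phase, as at a critical end
point. Slightly below $T_e$, the photon number first grows continuously with $g$
and then jumps between two nonzero values.} The symbol $\asymp$ means that the
ratio of the two sides stays between positive constants as $\omega_0\to0$.

We use units $m=q_r=1$ and put $\delta=\omega_0/2$. Below, $\delta$ and $T$ are
small, and $c$ and $C$ denote positive constants independent of both. On $[0,16]$
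we can write $\phi=e-\Theta+{\rm const}$. For Boltzmann atoms $\Theta=T\ln W$.
For bosons $\Theta=P/\rho$ at $\eta=0$, because Eq.~(\ref{eq:Wd}) bounds the
density of thermal atoms by $CT^{5/4}$. Define two scales
\begin{equation}
(\tau_0,\tau_1)=\begin{cases}\big(T,\;T\ln(1/T)\big)&\text{(Boltzmann)},\\
\big(T^{5/2},\;T^{9/4}\big)&\text{(Bose)}.\end{cases}
\end{equation}
In both cases $\tau_0/\tau_1\to0$. Equations~(\ref{eq:Wc})--(\ref{eq:We}) give
\begin{align}
|\Theta|,|\Theta'|,|\Theta''|&\le C\tau_0\quad\text{on }[0,1/2],\nonumber\\
\Theta&\le C\tau_1\quad\text{on }[0,16],\\
\Theta(1)&\ge c\tau_1-2\delta .\nonumber
\end{align}
In particular $1/g_0>1/4$, so $R>0$ for $v\ge16$ by Eq.~(\ref{eq:Q}).

The band minimum satisfies $e''\ge c\delta$ on $[0,16]$, by
Eq.~(\ref{eq:e2}). It also satisfies $e(1)-e(0)-e'(0)\le C\delta$. Indeed, this
expression vanishes at $\delta=0$, and each of its terms changes by at most
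$\delta$. Combining these bounds, we find
\begin{align}
R(v)&\ge(c\delta-C\tau_1)v^2\quad\text{on }[0,16],\label{eq:R1}\\
R(1)&\le C\delta-c\tau_1,\label{eq:R2}\\
\phi''(v)&\ge c\delta-C\tau_0\quad\text{on }[0,1/2].\label{eq:R3}
\end{align}

Let $T_e$ be the infimum of the temperatures at which $R(v)\le0$ for some $v>0$.
Equations~(\ref{eq:R1}) and (\ref{eq:R2}) imply $\tau_1(T_e)\asymp\delta$, which
is Eq.~(\ref{eq:Te}). Then $\tau_0(T_e)\ll\delta$, so Eq.~(\ref{eq:R3}) makes
$R$ positive on $(0,1/2]$ for all $T$ near $T_e$. By continuity and compactness,
at $T_e$ we have $R\ge0$ everywhere and $R(v_e)=0$ for some $v_e>1/2$. This is
the stated coexistence.

It follows that $\phi$ is not convex at $T_e$, and hence not convex slightly
below $T_e$. Its convex envelope then contains a straight segment. That segment
cannot start at $v=0$, since $R>0$ below $T_e$. Its ends are two coexisting
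superradiant phases.

The scale $\tau_1$ comes from $v\approx4E_r^2$. There the two minima of the lower
band merge and the dispersion along $z$ is quartic. The enhanced density of
states at this point is familiar from SOC with classical Raman beams
\cite{Zheng}. In a cavity, the gas can select this point itself.

\section{fermi atoms\label{sec:F}}

Let $E_F$ be the Fermi energy of the normal phase, measured from $e(0)$. Let
$k_\downarrow$ and $k_\uparrow$ be the radii of the two Fermi spheres. For
$E_F<\omega_0$ the gas is polarized and $k_\uparrow=0$.

\subsection{Reentrance}

\paragraph{Instability Line ---}
Let $K(\tilde\mu)$ and $\rho(\tilde\mu)$ denote the right-hand sides of
Eqs.~(\ref{eq:g0}) and (\ref{eq:rho}) at $T=0$. Put $G=K'/\rho'$, and let
$\mathcal N=\rho'(E_F)$ be the density of states. For $E_F\ne\omega_0,E_*$, the
Sommerfeld expansion at fixed density gives
\begin{equation}
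\frac1{g_0(T)}=\frac1{g_0(0)}+\frac{\pi^2\mathcal N}{6\rho}\,G'(E_F)\,T^2+O(T^4).
\label{eq:lowF}
\end{equation}
Since $\varrho'(\mu)\propto\sqrt\mu$ at $T=0$, we have
\begin{equation}
G=\frac{\sqrt{2m}}{4(k_\downarrow+k_\uparrow)}
\int_{\mathcal E(t)<E_F}\frac{dt}{\sqrt{E_F-\mathcal E(t)}},
\end{equation}
with $|t|\le1$. The integral is elementary. For $E_F<\omega_0$,
\begin{equation}
G=\frac{{\rm artanh}\,x}{Dx},\qquad x=\frac{4\sqrt{E_rE_F}}{D}<1,
\end{equation}
while for $E_F>\omega_0$,
\begin{equation}
G=\frac1{8E_rx}\ln\Big|\frac{1+x}{1-x}\Big|,\qquad
x=\frac{k_\downarrow+k_\uparrow}{2q_r}.
\end{equation}
Both expressions increase for $x<1$, and the second decreases for $x>1$. For
$E_F>\omega_0$, the condition $x<1$ is equivalent to $E_F<E_*$. Hence
\emph{heating initially lowers $g_0$ if $E_F<E_*$, and raises it if $E_F>E_*$.}

\paragraph{Polarized Gas ---}
\emph{For $E_F<\omega_0$, we have $g_c(T)<g_c(0)$ at all small $T>0$, whatever
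the order of the transition.} If $g_c(0)=g_0(0)$, this follows from
Eq.~(\ref{eq:lowF}) and $g_c\le g_0$. Otherwise the supremum in Eq.~(\ref{eq:Q})
is attained, at $T=0$, at some $v>0$. We compare the densities of states at $v$
and at $0$.

Increasing $v$ lowers the lower band and raises the upper one, so the upper band
stays empty. Integrating over the transverse momenta gives
\begin{equation}
\rho=\frac{m}{4\pi^2}\int dk_z\,(\mu-\epsilon_-)_+,\qquad
\mathcal N=\frac{m}{4\pi^2}\sum_i\ell_i ,
\end{equation}
where the $\ell_i$ are the lengths of the occupied intervals of $k_z$. For $v>0$
we have $\partial^2\epsilon_-/\partial k_z^2<1/m$. Each interval therefore
contributes less than $\ell_i^3/12m$ to the integral. At $v=0$ there is a single
interval, and this bound is an equality. At equal densities we conclude that
$\mathcal N(v)>\mathcal N(0)$.

The density of states is continuous in energy, so heating changes $\phi(v)$ by
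$-\pi^2T^2\mathcal N(v)/6\rho+o(T^2)$. Thus $Q(v)$ increases and $g_c$ falls.

\subsection{Tricritical Density}

For $\omega_0=0$ the two Fermi spheres have a common radius $k_F$. In
Appendix~\ref{app:F} we show that \emph{at $T=0$ the transition is of first order
if and only if $k_F<q_r$, that is,}
\begin{equation}
\rho<\frac{q_r^3}{3\pi^2}.
\end{equation}
The first-order transition persists for small $T$ and $\omega_0$. For $k_F>q_r$
and $\omega_0=0$, the transition stays continuous at low temperature. Since
$E_*=E_r<E_F$ there, the true threshold rises as $T^2$. Fermi statistics can thus
reverse the initial decrease found for Boltzmann atoms and bosons.

\section{conclusion\label{sec:end}}

We have analyzed the spin-orbit-coupled TC model for Boltzmann, Bose and Fermi
atoms, including the quantum degenerate regime. For any positive recoil energy
and splitting, the normal phase is reentrant for Boltzmann atoms, for bosons and
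for polarized fermions. When the splitting is small compared with the recoil
energy, the transition can be of first order. At zero splitting the tricritical
points are $T=T_*$ for Boltzmann atoms and $k_F=q_r$ for fermions at $T=0$. At
small splitting, Boltzmann and Bose gases also support two superradiant phases
separated by a jump.

These results concern thermal equilibrium without collisions or cavity loss. We
have not determined the full extent of the first-order region at general
$\omega_0$. For fermions with $E_F>\omega_0>0$, Eq.~(\ref{eq:lowF}) describes the
true boundary only where the transition is continuous.

\appendix

\section{Shape of the Boltzmann Free Energy\label{app:MB}}

Since $\chi=\beta S'/S$ is analytic, positive and tends to zero, concavity of
$\ln S$ implies strict convexity of $\phi$.

\paragraph{High Temperature ---}
Let $L(z)=\ln\cosh\sqrt z$, so that $L''<0$ and $0<L'\le1/2$. The Hessian of
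$L(X^2+y)-(X-b)^2/2s$ in the variables $(X,y)$ is
\begin{equation}
L''\begin{pmatrix}4X^2&2X\\2X&1\end{pmatrix}
+\begin{pmatrix}2L'-1/s&0\\0&0\end{pmatrix}.
\end{equation}
It is negative semidefinite for $s\le1$, that is, for $T\ge2E_r$. By
Pr\'ekopa's theorem \cite{Prekopa}, integrating a log-concave function over one
variable gives a log-concave function. Hence $\ln S$ is concave.

\paragraph{Low Temperature ---}
Expanding the hyperbolic cosine gives
\begin{equation}
M_n=\sum_{j\ge0}a_j\frac{(n+j)!}{(2n+2j)!},\qquad
a_j=\frac{\langle X^{2j}\rangle}{j!}.
\end{equation}
The sequence $l!/(2l)!$ is log-concave, and convolution preserves log-concavity
\cite{Karlin}. So if $a_j$ is log-concave, then $M_{n+1}/M_n$ is nonincreasing.
By Descartes' rule, $S'/S$ then takes each value at most once, and is therefore
decreasing.

The Gaussian moments are Laguerre polynomials,
$a_j=(2s)^jL_j^{(-1/2)}(-x)$, with $x=b^2/2s=\beta\omega_0^2/16E_r$. Write
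$a_{j+1}/a_j=2s(1+d_j)$. The Laguerre recurrence becomes $d_0=x-1/2$ and
\begin{equation}
(j+1)d_j=x+\Big(j-\frac12\Big)\frac{d_{j-1}}{1+d_{j-1}} .
\end{equation}
The second condition in Eq.~(\ref{eq:cont}) is $x\ge(1+\sqrt2)/2$. It makes all
$d_j$ positive and gives $d_1\le d_0$. If $d_j\le d_{j-1}$, then
\begin{equation}
(j+2)d_j\ge x+\Big(j+\frac12\Big)\frac{d_j}{1+d_j}=(j+2)d_{j+1}.
\end{equation}
By induction, $a_j$ is log-concave.

\paragraph{Number of Solutions ---}
Put $z=1-t^2$ and $h(z)=w(t)/t$ in Eq.~(\ref{eq:M}). For any real $\xi$ and
$n\ge0$, integration by parts gives
\begin{multline}
4^nn!\,(M_n-4\xi M_{n+1})\\
=\lim_{z_0\uparrow1}\Big[z_0^nh(z_0)+\int_0^{z_0}dz\,z^n(\Lambda-\xi)h\Big],
\label{eq:mom}
\end{multline}
where
\begin{equation}
\Lambda=-\frac{h'(z)}{h(z)}=\frac s2+\frac{b\tanh bt}{2t}-\frac1{2t^2}.
\end{equation}
With $x=bt$ we find
$2t^3\,d\Lambda/dt=2-x\tanh x+x^2{\rm sech}^2x$. This decreases with $x$, and it
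is positive for $x\le2$. Thus $\Lambda$ has at most one turning point, and it is
monotonic if $b\le2$.

The bracket in Eq.~(\ref{eq:mom}) is the $n$th moment of a measure, consisting of
the density $(\Lambda-\xi)h$ and a point mass at $z_0$. This measure changes sign
at most three times, and at most twice if $b\le2$. A termwise limit cannot add
sign changes. The same bounds therefore hold for the Taylor coefficients of
$S-4\xi S'$, and hence for its positive zeros.

For $b\le2$, that is $T\ge\omega_0/4$, the function $\chi$ thus takes each value
at most twice. It is positive and tends to zero, so it has no interior local
minimum. If $\mathcal L<0$, then $\chi'(0)<0$ and $\chi$ decreases everywhere. If
$\mathcal L>0$, then $R<0$ at small $v$.

\section{Low-Temperature Estimates\label{app:W}}

We use $m=q_r=1$, $\delta=\omega_0/2$ and $k=k_z$. Both $v$ and $\delta$ range
over bounded intervals.

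\paragraph{Band Minimum ---}
Let $x=k+\delta$, so that $\epsilon_-=(x-\delta)^2/2-r$ with $r=\sqrt{x^2+v}$.
For $\delta>0$ the global minimum has $x>0$. The stationarity condition is
$1-1/r=\delta/x$. Its left side increases with $x$ and its right side decreases,
so the minimum is unique. It is nondegenerate, because $r>1$ gives
$1/m^*=1-v/r^3>0$.

At the minimum, $e'=-1/2r$ and $v=r^2-\delta^2r^2/(r-1)^2$. Hence $r$ increases
with $v$ from the value $1+\delta$, and
\begin{equation}
e''=\frac1{4r^3[1+\delta^2/(r-1)^3]}\ge\frac{\delta}{4r^3(1+\delta)}.
\label{eq:e2}
\end{equation}

\paragraph{Quadratic Minima ---}
Near a nondegenerate minimum, we change variables smoothly in $(k,v,\delta)$ so
that $\epsilon_-$ is exactly quadratic. This shows that the Laplace expansion of
$W$ can be differentiated in $v$. Away from the minima, we use
$0\le\partial_v^n\cosh\beta r\le\beta^{2n}\cosh\beta r$. The remaining part of
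the integral is then exponentially small, together with its derivatives.

For fixed $\delta>0$ we obtain, uniformly and with two $v$ derivatives,
\begin{equation}
W=\sqrt{m^*(v)}+O(1/\beta).\label{eq:Wa}
\end{equation}
For $\delta=0$ and $v\le1/2$ there are two minima, at $k=\pm\sqrt{1-v}$. In the
same sense,
\begin{equation}
W=2(1-v)^{-1/2}+O(1/\beta).\label{eq:Wb}
\end{equation}
The logarithm of the leading term has a strictly positive second derivative.

For small $\delta$ and $v\le1/2$, both minima persist and stay nondegenerate.
Their energies differ by $\delta\,d(v,\delta)$, where $d$ is smooth and
$d(v,0)=2\sqrt{1-v}$ is bounded away from zero. The higher minimum carries a
factor $e^{-\beta\delta d}$. The $v$ derivatives of this factor are bounded
uniformly in $\beta\delta$. Therefore
\begin{equation}
W,\ 1/W,\ |\partial_vW|,\ |\partial_v^2W|\le C\qquad(v\le1/2),\label{eq:Wc}
\end{equation}
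uniformly in small $\delta$ and large $\beta$.

\paragraph{Quartic Minimum ---}
The product $(\epsilon_--e)(\epsilon_+-e)$ is a quartic polynomial in $k$ with
leading coefficient $1/4$. Where $\epsilon_--e\le E\le1$, its modulus is at most
$CE$, so $k$ lies within $CE^{1/4}$ of one of its four complex roots. This set of
$k$ thus has length at most $CE^{1/4}$. For $E\ge1$ the length is at most
$CE^{1/2}$. Using $\epsilon_+\ge\epsilon_-$, we get
\begin{equation}
W\le C\beta^{1/4}\qquad(\beta\ge1).\label{eq:Wd}
\end{equation}
At $v=1$ and $\delta=0$ we have $\epsilon_--e\le k^4/8$. Switching on $\delta$
changes each of $\epsilon_-$ and $e$ by at most $\delta$. Hence
\begin{equation}
W(1;\beta)\ge c\,\beta^{1/4}e^{-2\beta\delta}.\label{eq:We}
\end{equation}

\section{Fermi Gas at Zero Splitting\label{app:F}}

We again use $m=q_r=1$, and set $a=\mu-k^2/2$ and $r=\sqrt{k^2+v}$. At $T=0$,
\begin{equation}
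2\pi^2P=\frac12\int_0^\infty dk\,\big[(a+r)_+^2+(a-r)_+^2\big].
\end{equation}
The density is fixed by $n\equiv2\pi^2\rho=2k_F^3/3$. Let $B$ be the set of $k>0$
with $|a|<r$, where only the lower band is occupied. Let $\ell$ be the occupied
length on the half line, summed over both bands. From
$\rho\phi''=P_{\mu v}^2/P_{\mu\mu}-P_{vv}$ we get $\phi''=\Gamma/4n$, with
\begin{equation}
\Gamma=\frac1\ell\Big(\int_B\frac{dk}{r}\Big)^2+\int_B\frac{a\,dk}{r^3}.
\end{equation}

\paragraph{The case $k_F<1$ ---}
At $v=0$ we have $B=(1-k_F,1+k_F)$ and $\mu=(k_F^2-1)/2$. Writing
$k_F=\tanh\theta$, we find
\begin{align}
-\Gamma\sinh\theta&=\sinh^2\!\theta\cosh\theta+\theta\sinh\theta
-2\theta^2\cosh\theta\nonumber\\
&=\sum_{j\ge1}\Big[\frac{9^j-1}{4}-8j^2+6j\Big]\frac{\theta^{2j}}{(2j)!}.
\end{align}
The coefficients vanish for $j=1,2$ and are positive for $j\ge3$. (This is the
hyperbolic Wilker inequality \cite{Wilker}.) Hence $\phi''(0)<0$, and the
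transition is of first order.

\paragraph{The case $k_F\ge1$ ---}
Now $n\ge2/3$, and we show that $\Gamma>0$ for every $v>0$. Let
$\kappa=\sqrt{2\mu+1+v}$, so that $2(a\pm r)=\kappa^2-(r\mp1)^2$. Substitute
$k=\sqrt v\sinh\theta$ and $r=\sqrt v\cosh\theta$. Then $B$ is an interval
$(\theta_1,\theta_2)$, whose upper end has $r=\kappa+1$. With
$u=\theta_2-\theta_1$, we have $\int_Bdk/r=u$ and
\begin{equation}
\int_B\frac{a\,dk}{r^3}=\frac{\kappa^2-1}{2v}(\tanh\theta_2-\tanh\theta_1)
-\frac u2 .\label{eq:int}
\end{equation}
There are three possibilities.

(i) The upper band is occupied. The lower end of $B$ then has $r=\kappa-1$, so
$\kappa^2-1=v\cosh\theta_1\cosh\theta_2$. Expression~(\ref{eq:int}) equals
$(\sinh u-u)/2>0$, and thus $\Gamma>0$.

(ii) The upper band is empty and $\theta_1=0$. Then $\ell=\sqrt v\sinh u$ and
$\kappa=\sqrt v\cosh u-1$. Define
\begin{equation}
Y=\frac{\sinh u\cosh u-u}{\sinh^2u},\qquad0<Y<1 .
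\end{equation}
Direct integration gives
\begin{align}
n&=\frac{\ell^3}{3}-\frac{Y\ell^2}{2},\\
\Gamma&=\frac{\sinh^2u}{\ell}\Big[\frac{Y\ell}{2}-1+\frac{u^2}{\sinh^2u}\Big].
\end{align}
If $\ell<2Y$, the first equation gives $n<\ell^3/12<2/3$, which is excluded. So
$\ell\ge2Y$, and the bracket in the second equation is at least
\begin{equation}
Y^2-1+\frac{u^2}{\sinh^2u}=\frac{(u\cosh u-\sinh u)^2}{\sinh^4u}>0 .
\end{equation}

(iii) The upper band is empty and $\theta_1>0$. This requires $\kappa<1$, so
$\ell<\kappa+1<2$. The curvature bound $\epsilon_-''<1$ then gives
$n<\ell^3/12<2/3$, so this case does not occur.

Thus $\phi$ is strictly convex, and the transition is continuous.

\paragraph{Low Temperature ---}
For $k_F>1$, case (i) applies down to $v=0$, with $u=\ln[(k_F+1)/(k_F-1)]>0$. So
$\phi''(0)>0$. As $T\to0$, the pressure converges with two derivatives in
$(\mu,v)$ near this point. Indeed, near $k=0$ both bands lie deep inside the
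Fermi sea, and their combined contribution is even in $r$ and smooth in $v$.
Elsewhere $r$ is smooth, and the Fermi function converges boundedly to a step.

Hence $\phi''>0$ on a fixed interval $[0,v_1]$ at small $T$. On the remaining
bounded range allowed by Eq.~(\ref{eq:Q}), $R$ converges uniformly to a positive
function. The transition therefore stays continuous.

\end{document}
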